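# Polyhedral realizations of highest weight crystals without ampleness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakashima described the crystal $B(\lambda)$ by linear inequalities under an "ampleness" hypothesis, which can fail already for $\mathfrak{sl}_4$. We give an explicit system of inequalities that is valid for every symmetrizable Kac–Moody algebra, every index sequence and every dominant weight. It extends the Berenstein–Zelevinsky trail formulas to all symmetrizable types, where they were known only under a conjecture of Joseph. For reduced words we determine the facets. We also prove that adapted sequences are always ample, and we prove Kanakubo's conjecture on monomial realizations.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Cartan matrix $a_{ij}=\langle h_i,\alpha_j\rangle$, $i,j\in I$. For a dominant integral weight $\lambda$ put $\lambda_i=\langle h_i,\lambda\rangle$. Fix a sequence $\iota=(i_1,i_2,\dots)$ with $i_k\ne i_{k+1}$ in which every index occurs infinitely often. Let $\mathbb Z^\infty$ be the group of finitely supported integer sequences, with standard basis $\mathbf e_k$. Identify $\mathbb Z^N$ with the sequences vanishing after position $N$.

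Let $\mathcal B\subset\mathbb Z^\infty$ be the image of Kashiwara's embedding $\Psi_\iota$ of $B(\infty)$. Let $\mathcal B_\lambda$ be the image of Nakashima's embedding of $B(\lambda)$. By [N, Theorems 3.1 and 3.2],
$$\mathcal B_\lambda=\{\Psi_\iota(b):\ \varepsilon_i^*(b)\le\lambda_i\text{ for all }i\}.\tag{1}$$

Let $k^+$ and $k^-$ be the next and the previous position carrying the letter $i_k$, with $k^-=0$ if there is no previous one. Let $\iota^{(i)}$ be the first position carrying $i$. Put $\beta_0=0$ and
$$\beta_k=x_k+\sum_{k<l<k^+}a_{i_ki_l}x_l+x_{k^+},\qquad \xi^{(i)}=-\sum_{1\le l<\iota^{(i)}}a_{ii_l}x_l-x_{\iota^{(i)}}.$$
The operator $S_k$ sends a linear form $\varphi=\sum\varphi_lx_l$ to $\varphi-\varphi_k\beta_k$ if $\varphi_k>0$, and to $\varphi-\varphi_k\beta_{k^-}$ otherwise.

### 1.2 Previously known results

Building on [NZ], Nakashima generates affine forms from the $x_k$ and the $\lambda_i+\xi^{(i)}$ by affine versions of the $S_k$. His main theorem [N, Theorem 4.1] says that these forms cut out $\mathcal B_\lambda$ provided $(\iota,\lambda)$ is *ample*, meaning that they are all nonnegative at $0$. Ampleness can fail [N, Example 6.2]. The strongest later results that I know are the following.

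* **Finite type.** Littelmann [L] described string parametrizations by cones, explicitly for special reduced words. Berenstein and Zelevinsky [BZ] treated every reduced word of the longest element. They expressed the cone, the functions $\varepsilon_i^*$ and tensor product multiplicities by *trails*. Fujita and Naito [FN, F] studied the resulting polytopes as Newton–Okounkov bodies. Algorithms generating the trails are given in [KKN] for minuscule representations and classical types.
* **Kac–Moody type.** Joseph [J] asked for a defining set of inequalities, and for a minimal one. He extended the trail description under the conjectural hypothesis that there are no "false trails".
* **Facets.** Koshevoy and Schumann [KS] gave a sufficient condition for irredundancy, for the longest element in types ADE.
* **Adapted sequences.** The sequence $\iota$ is *adapted* if the letters $i,j$ alternate in it whenever $a_{ij}<0$. Hoshino [H] treated the standard periodic sequence in finite types. Kanakubo and Nakashima [KN] proved positivity and ampleness for all adapted sequences in classical types, and Kanakubo [K1] treated several affine families. Kanakubo [K2, Conjecture 4.1] conjectured that for adapted $\iota$ the set $\mathcal B$ is cut out by monomial crystals of the Langlands dual algebra. He proved this in classical types, classical affine types and rank two.

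### 1.3 New results

For an integral linear form $\varphi$ write $t^\varphi=\prod t_k^{\varphi_k}$. For a Laurent polynomial $G=\sum c_\varphi t^\varphi$, let $\operatorname{supp}G$ be the set of forms with $c_\varphi\neq0$. A *vertex of $G$* is a vertex of the convex hull of this set. Define
$$D_j^m=\sum_{k\le m,\ i_k=j}\Big(\prod_{k<l\le m}t_l^{-a_{ji_l}}\Big)\frac{\partial}{\partial t_k},\qquad \Theta_m=\exp\big(t_m^{-1}D_{i_m}^{m-1}\big),$$
$$Z_{k,N}=\Theta_N\Theta_{N-1}\cdots\Theta_{k+1}(t_k)\qquad(k\le N).$$
The superscript on $D$ is an index, not a power.

Given $i\in I$, apply the same definitions to the *extended word* $(i_0,i_1,\dots)$ with $i_0=i$, and put
$$Y_{i,N}=Z_{0,N}-t_0 .$$
Lemma 1 shows that all these exponential series terminate. No coefficient of any $D_j^m$ involves $t_0$, so $Y_{i,N}$ is a Laurent polynomial in $t_1,\dots,t_N$.

**Theorem A.** Let $\mathfrak g,\iota,\lambda,N$ be arbitrary, and let $x\in\mathbb Z^N$.

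1. We have $x\in\mathcal B$ if and only if
$$\varphi(x)\ge0\qquad(1\le k\le N,\ \varphi\in\operatorname{supp}Z_{k,N}).\tag{2}$$
2. We have $x\in\mathcal B_\lambda$ if and only if (2) holds and
$$\lambda_i+\varphi(x)\ge0\qquad(i\in I,\ \varphi\in\operatorname{supp}Y_{i,N}).\tag{3}$$
3. If $x=\Psi_\iota(b)$, then $\varepsilon_i^*(b)=\max\big(\{0\}\cup\{-\varphi(x):\varphi\in\operatorname{supp}Y_{i,N}\}\big)$.

These finite systems increase with $N$. Their unions over all $N$ cut out $\mathcal B$ and $\mathcal B_\lambda$ in $\mathbb Z^\infty$.

Two consequences follow. Every tensor product multiplicity $[V(\lambda)\otimes V(\mu):V(\nu)]$ counts the lattice points of an explicit polytope (Corollary 3). For reduced words the forms in Theorem A are exactly the trail forms (Proposition 4), so the trail description holds without Joseph's hypothesis. We do not decide that hypothesis itself.

Suppose $(i_1,\dots,i_N)$ is reduced. Then $\mathcal B_\lambda\cap\mathbb Z^N$ is a Demazure crystal [N2], and the cone $C\subset\mathbb R^N$ defined by (2) is the string cone of the word. Let $\widehat C\subset\mathbb R^N\times\mathbb R^I$ be defined by (2), (3) and $\lambda_i\ge0$. Call a position $k$ *removable* if deleting $i_k$ leaves a reduced word.

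**Theorem B.** Let $(i_1,\dots,i_N)$ be any reduced word.

1. The facets of $C$ are given, without repetition, by $\varphi(x)\ge0$, where $k$ is removable and $\varphi$ is a vertex of $Z_{k,N}$.
2. Apart from possible facets $\lambda_i=0$, the facets of $\widehat C$ are given by these inequalities together with $\lambda_i+\varphi(x)\ge0$, where $\varphi$ is a vertex of $Y_{i,N}$.

Finally, Nakashima's original system is correct for all adapted sequences. The sequence $\iota$ is *strictly positive* if every form obtained from an $x_p$ or a $\xi^{(i)}$ by the $S_k$, other than the $\xi^{(i)}$ themselves, satisfies $\varphi_k\ge0$ whenever $k^-=0$.

Let $\mathfrak g^\vee$ be the Langlands dual algebra. For adapted $\iota$, let $\mathcal M_p$ be the Kashiwara–Nakajima monomial crystal of $\mathfrak g^\vee$ with highest monomial $t_p$, as in [K2, §§3–4]. We regard it as a set of forms through $t^\varphi\leftrightarrow\varphi$.

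**Theorem C.** Let $\mathfrak g$ be any symmetrizable Kac–Moody algebra and let $\iota$ be adapted.

1. The sequence $\iota$ is strictly positive. Hence $(\iota,\lambda)$ is ample for every $\lambda$.
2. Kanakubo's conjecture holds: $\mathcal B=\{x\in\mathbb Z^\infty:\varphi(x)\ge0\text{ for all }\varphi\in\bigcup_{p\ge1}\mathcal M_p\}$.

**Example.** Take $\mathfrak{sl}_4$ and $(i_1,\dots,i_6)=(1,2,3,2,1,2)$, the non-ample example of [N]. The removable positions are $1,4,6$, and
$$Z_{1,6}=t_1+\frac{t_2t_4}{t_5}+\frac{t_2}{t_6}+\frac{t_3}{t_4t_6},\qquad Z_{4,6}=t_4+\frac{t_5}{t_6},\qquad Z_{6,6}=t_6,$$
$$Y_{1,6}=\frac1{t_1},\qquad Y_{2,6}=\frac{t_1}{t_2}+\frac{t_4}{t_5}+\frac1{t_6},\qquad Y_{3,6}=\frac{t_2}{t_3}+\frac1{t_4}.$$
The operators $S_k$ produce the form $S_2S_1x_1=x_3-x_5$, which takes negative values on $\mathcal B$. It does not occur here.

**Sources of ideas.** Proving inequalities by invariance under Kashiwara operators is the strategy of [NZ, N, J]. The $D_j^m$ are versions of screening operators [FR] and of the vector fields of geometric crystals [BK]. Lemma 6 is modelled on Bott–Samelson coordinates [EL]. Theorem B was suggested by Dyer's description of the extreme rays of an inversion cone by Bruhat covers. Section 6 uses the complexes of Nakajima's graded quiver varieties [Nj] on an unfolded Dynkin diagram.

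## 2. Two lemmas

In this section the word is either $\iota$ or an extended word, and equal adjacent letters are allowed. Let $L_m$ be the ring of Laurent polynomials over $\mathbb Q$ in the $t_k$ with $k\le m$. Put
$$\sigma_k^m=x_k+\sum_{k<l\le m}a_{i_ki_l}x_l,\qquad\theta_k=t_k\frac{\partial}{\partial t_k}.$$
Then
$$D_j^m=\sum_{k\le m,\ i_k=j}t^{-\sigma_k^m}\theta_k.\tag{4}$$

**Lemma 1.** The derivations satisfy the Serre relations
$$(\operatorname{ad}D_i^m)^{1-a_{i'i}}D_{i'}^m=0\qquad(i\ne i').$$
Each $Z_{k,m}$ lies in $L_m$. For $k<m$,
$$D_{i_m}^mZ_{k,m}=0,\qquad Z_{k,m}\in Z_{k,m-1}+t_m^{-1}L_{m-1}[t_m^{-1}].\tag{5}$$

*Proof.* Call $G\in L_m$ *$m$-nilpotent* if all sufficiently long products of the $D_i^m$ kill it. We prove the lemma, together with the $m$-nilpotence of all $Z_{k,m}$, by induction on $m$. For the empty word all derivations are zero.

Write $j=i_m$, $t=t_m$, $\Theta=\Theta_m$, $D_i=D_i^{m-1}$ and $D_i'=D_i^m$. For $i\ne j$ put $n_i=-a_{ij}$. By definition,
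$$D_j'=t^{-2}D_j+\partial_t,\qquad D_i'=t^{n_i}D_i\quad(i\ne j).$$
These operators act on $L_{m-1}((t^{-1}))$, and $\Theta$ is an automorphism of this algebra. We have $\partial_t\Theta=\Theta(\partial_t-t^{-2}D_j)$. Together with the Serre relations for the $D_i$, this gives
$$\Theta^{-1}D_j'\Theta=\partial_t,\qquad \Theta^{-1}D_i'\Theta=P_i:=\sum_{r=0}^{n_i}\frac{(-1)^r}{r!}\,t^{n_i-r}(\operatorname{ad}D_j)^rD_i .\tag{6}$$

We check the Serre relations for the $D_i'$. Those not involving $j$ are inherited from the $D_i$. Since $P_i$ is a polynomial in $t$ of degree at most $n_i$, we have $(\operatorname{ad}D_j')^{1+n_i}D_i'=0$. The operator $(\operatorname{ad}D_i')^{1-a_{ji}}$ kills $t^{-2}D_j$ by induction. It also kills $\partial_t$, because $[D_i',\partial_t]=-n_it^{n_i-1}D_i$ commutes with $D_i'$ and vanishes when $a_{ji}=0$.

Now let $G\in L_{m-1}[t]$, and suppose all products of $M$ of the $D_i$ kill its coefficients. Then $\Theta G$ is a finite sum, so it lies in $L_m$. Consider a product of operators $\partial_t$ and $P_i$. If it has at least $M$ factors of the form $P_i$, it kills $G$. Otherwise those factors raise the degree in $t$ by a bounded amount, while each $\partial_t$ lowers it. All factors preserve $L_{m-1}[t]$, so a sufficiently long product again kills $G$. By (6), $\Theta G$ is $m$-nilpotent.

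Apply this to $G=t$ and to $G=Z_{k,m-1}$. Finally, (5) follows from (6) and the definition of $\Theta$. ∎

For a real point $x$ put
$$[G](x)=\min_{\varphi\in\operatorname{supp}G}\varphi(x),\qquad [0]=+\infty .$$
For fixed $x$ this is a valuation on $L_m$. Call a position $k\le m$ *active at $x$* if $\sigma_k^m(x)>\sigma_l^m(x)$ for every other $l\le m$ with $i_l=i_k$.

**Lemma 2.** Let $G\in L_m$ satisfy $D_j^mG=0$, and let $i_k=j$. If $k$ is active at every interior point of a segment parallel to $\mathbf e_k$, then $[G]$ is constant on that segment.

*Proof.* Let $x$ be an interior point. Grade $L_m$ by $\deg t^\varphi=\varphi(x)$, and let $G_x$ be the lowest homogeneous component of $G$. Since $k$ is active, (4) shows that the component of $D_j^mG$ of degree $[G](x)-\sigma_k^m(x)$ is $t^{-\sigma_k^m}\theta_kG_x$. Hence $\theta_kG_x=0$.

So every form attaining the minimum at $x$ has $\varphi_k=0$. Thus $[G]$ is locally constant on the open segment, and it is continuous. ∎

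The lemma needs no information about the signs of the coefficients of $G$.

## 3. Proof of Theorem A

We recall the crystal operators from [N, §4.1]. For $x\in\mathbb Z^\infty$ put
$$\sigma_k=x_k+\sum_{l>k}a_{i_ki_l}x_l,\qquad \sigma^{(j)}=\max_{k\ge1,\ i_k=j}\sigma_k,\qquad \sigma_0^{(j)}=-\lambda_j+\sum_{l\ge1}a_{ji_l}x_l .$$

* If $\sigma^{(j)}>\sigma_0^{(j)}$, then $\tilde f_jx=x+\mathbf e_k$, where $k$ is the smallest position attaining $\sigma^{(j)}$.
* If $\sigma^{(j)}>0$ and $\sigma^{(j)}\ge\sigma_0^{(j)}$, then $\tilde e_jx=x-\mathbf e_k$, where $k$ is the largest such position.

Otherwise the operators are undefined. They are mutually inverse partial maps, and $\mathcal B_\lambda$ is generated from the origin by the $\tilde f_j$.

For the word extended by $i_0=i$, set $x_0=-\lambda_i$. Then $\sigma_0^N=\sigma_0^{(i)}$ on $\mathbb Z^N$, and the inequalities (3) for this $i$ say exactly that $[Z_{0,N}](x_0,x)\ge x_0$.

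By (5), the supports of $Z_{k,N}$ and $Y_{i,N}$ increase with $N$. In particular (2) includes $x_k\ge0$. Directly from the definition, $Y_{i,\iota^{(i)}}=t^{\xi^{(i)}}$. So for $N\ge\iota^{(i)}$ the system (3) includes
$$\lambda_i+\xi^{(i)}=\sigma_{\iota^{(i)}}-\sigma_0^{(i)}\ge0.\tag{7}$$

**Invariance.** Let $j=i_N$, and suppose that $x$ and $\tilde f_jx=x+\mathbf e_k$ both lie in $\mathbb Z^N$. We claim that
$$[Z_{p,N}](\tilde f_jx)=[Z_{p,N}](x)\qquad(0\le p<N),\tag{8}$$
where $p=0$ refers to any of the extended words.

Move from $x$ to $x+s\mathbf e_k$ with $0<s<1$. Then $\sigma_k$ increases by $s$. For $l>k$ with $i_l=j$, the value $\sigma_l$ is unchanged and is at most $\sigma_k(x)$. For $l<k$ with $i_l=j$, including $l=0$ if $i_0=j$, it increases by $2s$ from a value at most $\sigma_k(x)-1$. So $k$ is active, and (8) follows from (5) and Lemma 2.

The only remaining polynomial is $Z_{N,N}=t_N$, which gives the inequality $x_N\ge0$.

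**Necessity in (2) and (3).** The origin satisfies the inequalities for all $N$. Suppose $x$ does and $\tilde f_jx$ is defined. By (8), $\tilde f_jx$ satisfies them for all large $N$ with $i_N=j$. The systems increase, so it satisfies them for all $N$. Thus every point of $\mathcal B_\lambda$ satisfies all the inequalities.

**Sufficiency.** Let $x\in\mathbb Z^N$ satisfy (2) and (3). Its coordinates are nonnegative, and we use induction on $N+\sum x_k$. The case $N=0$ is trivial. If $x_N=0$, then $x$ satisfies the system for $N-1$, and we are done.

Suppose $x_N>0$ and put $j=i_N$. Then $\sigma^{(j)}(x)\ge x_N>0$, and $\sigma^{(j)}(x)\ge\sigma_0^{(j)}(x)$ by (7). So $x'=\tilde e_jx=x-\mathbf e_k$ is defined. We have $k\le N$, because $\sigma_l(x)=0$ for $l>N$. Since $x'_N\ge0$, (8) shows that $x'$ satisfies (2) and (3). By induction $x'\in\mathcal B_\lambda$, so $x=\tilde f_jx'\in\mathcal B_\lambda$.

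This proves part 2. By (1), taking all $\lambda_i$ large gives part 1. Taking all but one of them large and varying the remaining one gives part 3. The statement about $\mathbb Z^\infty$ follows because necessity was proved for all $N$ at once. ∎

**Corollary 3.** Let $\lambda,\mu,\nu$ be dominant, with $\lambda+\mu-\nu$ a sum of $h$ simple roots. Choose $N$ so that $(i_1,\dots,i_N)$ splits into $h$ consecutive blocks, each containing every index. Then $[V(\lambda)\otimes V(\mu):V(\nu)]$ is the number of lattice points in the polytope defined by (2), (3) and
$$\sum_kx_k\alpha_{i_k}=\lambda+\mu-\nu,\qquad\sigma_k^N(x)\le\langle h_{i_k},\mu\rangle\quad(1\le k\le N).$$

*Proof.* By the tensor product rule [N, Proposition 4.6], the multiplicity counts the $x\in\mathcal B_\lambda$ of weight $\nu-\mu$ with $\varepsilon_i(x)\le\langle h_i,\mu\rangle$ for all $i$. Here $\varepsilon_i=\max(\sigma^{(i)},\sigma_0^{(i)})$, which equals $\sigma^{(i)}$ by (7).

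If $x\in\mathbb Z^n$, then $\tilde f_jx$ vanishes beyond the first occurrence of $j$ after position $n$. So all the points to be counted lie in $\mathbb Z^N$, and Theorem A applies. ∎

## 4. Trails

Let $E_j,F_j$ be the Chevalley generators of $\mathfrak g^\vee$. Its simple roots are the $h_j$ and its simple coroots are the $\alpha_j$. Let $V_i$ be its irreducible module with highest vector $v$ of weight $\omega_i$, where $\langle\omega_i,\alpha_j\rangle=\delta_{ij}$.

Let $(i_1,\dots,i_N)$ be reduced, and put $\mu_m=s_{i_m}\cdots s_{i_1}\omega_i$. Following [BZ, J], a *trail of type $i$* is a tuple $c\in\mathbb Z_{\ge0}^N$ such that
$$F_{i_N}^{c_N}\cdots F_{i_1}^{c_1}F_iv$$
is nonzero and has weight $\mu_N$. Its form is $\sum_k\frac12\langle\gamma_{k-1}+\gamma_k,\alpha_{i_k}\rangle x_k$, where $\gamma_0=s_i\omega_i$ and $\gamma_k=\gamma_{k-1}-c_kh_{i_k}$.

**Proposition 4.** The set $\operatorname{supp}Y_{i,N}$ is the set of forms of trails of type $i$. Consequently $\operatorname{supp}Z_{k,N}$ consists of $x_k$ and the forms of trails of type $i_k$ for the word $(i_{k+1},\dots,i_N)$.

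*Proof.* Use the extended word. For $c=(c_0,\dots,c_m)$ put $\gamma_{-1}=\omega_i$ and $\gamma_k=\gamma_{k-1}-c_kh_{i_k}$. Let $d(c)$ be the form with coefficients
$$d_k(c)=\langle\gamma_{k-1},\alpha_{i_k}\rangle-c_k .$$
The map $c\mapsto d(c)$ is injective, and $d(c+\mathbf e_k)=d(c)-\sigma_k^m$. Using divided powers, put
$$F^{(c)}=F_{i_m}^{(c_m)}\cdots F_{i_0}^{(c_0)},\qquad u_m=\sum_c t^{d(c)}F^{(c)}v .$$
The sum is finite by integrability.

Commute $E_j$ to the right in $E_jF^{(c+\mathbf e_k)}v$. If $i_k=j$, the $k$-th factor contributes $d_k(c)F^{(c)}v$. Hence (4) gives
$$E_ju_m=D_j^mu_m .$$

Put $b_m=\langle\mu_{m-1},\alpha_{i_m}\rangle\ge0$, $v_0=v$ and $v_m=F_{i_m}^{(b_m)}v_{m-1}$. The vector $v_m$ spans the weight space of weight $\mu_m$. Let $G_m\in L_m$ be its coefficient in $u_m$, so that $G_0=t_0$.

Let $m\ge1$ and $j=i_m$. Since the word is reduced, neither $\mu_{m-1}+rh_j$ nor its reflection $\mu_m-rh_j$ is a weight of $V_i$ for $r>0$. The second fact gives $D_j^mG_m=0$. The first gives $d_m(c)=c_m-b_m\le0$ for every term of $G_m$. The terms with equality sum to $G_{m-1}$.

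By (6), $\Theta_m^{-1}G_m\in L_{m-1}[[t_m^{-1}]]$ is killed by $\partial/\partial t_m$. It therefore equals its constant term $G_{m-1}$. Hence $G_N=Z_{0,N}$. The terms free of $t_0$ are those with $c_0=1$, and these are the trails.

The last assertion holds because $Z_{k,N}$ depends only on the word $(i_k,\dots,i_N)$. ∎

## 5. Proof of Theorem B

Throughout this section $(i_1,\dots,i_N)$ is reduced and $H_k=[Z_{k,N}]$. Fix a weight $\rho$ with $\langle h_i,\rho\rangle=1$ for all $i$.

### 5.1 A grading

Put $y_m=s_{i_N}\cdots s_{i_{m+1}}$, $w=y_0$ and $\eta_k=y_kh_{i_k}$. Then $\eta_1,\dots,\eta_N$ are the positive real coroots made negative by $w^{-1}$. They are pairwise non-proportional, and both $\rho$ and $-w\rho$ are positive on them.

Give $t_k$ degree $\eta_k$, including $k=0$ for an extended word. The identity $y_lh_j=y_{l-1}h_j+a_{ji_l}\eta_l$ shows that $t^{\sigma_k^m}$ has degree $y_mh_{i_k}$. So $D_{i_m}^{m-1}$ has degree $-y_{m-1}h_{i_m}=\eta_m$, and $\Theta_m$ preserves degrees. Thus $Z_{k,N}$ is homogeneous of degree $\eta_k$.

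For a real weight $\mu$ put $z(\mu)=(\langle\eta_k,\mu\rangle)_{1\le k\le N}$. Homogeneity gives
$$\varphi(z(\mu))=\begin{cases}\langle\eta_k,\mu\rangle&\text{if }\varphi\in\operatorname{supp}Z_{k,N},\\ \langle wh_i,\mu\rangle&\text{if }\varphi\in\operatorname{supp}Y_{i,N}.\end{cases}\tag{9}$$
In particular $z(\rho)$ is interior to $C$, so $C$ and $\widehat C$ have full dimension. Forms belonging to different $Z_{k,N}$ are not proportional.

### 5.2 The listed inequalities define facets

For each listed inequality it suffices to find a point where it is an equality and all other defining inequalities are strict.

Let $k$ be removable. Let $r$ be the reflection in $\eta_k$, and put $u=rw$. The reduced word with $i_k$ deleted has coroots $\eta_l$ for $l>k$ and $r\eta_l$ for $l<k$. Both $\rho$ and $-u\rho$ are positive on these. Also
$$\langle\eta_k,u\rho\rangle=\langle s_{i_1}\cdots s_{i_{k-1}}h_{i_k},\rho\rangle>0 .$$
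The weight
$$\mu=\langle\eta_k,u\rho\rangle\,\rho-\langle\eta_k,\rho\rangle\,u\rho$$
vanishes on $\eta_k$, so it is fixed by $r$. It is therefore positive on $\eta_l$ for all $l\ne k$, $1\le l\le N$.

Given a vertex $\varphi$ of $Z_{k,N}$, choose $x$ at which it is the unique minimizing form. Add a multiple of $z(\rho)$ to arrange $\varphi(x)=0$. Then add a large multiple of $z(\mu)$. By (9) this is the required point for $C$. For $\widehat C$, also take all $\lambda_i$ large.

Given a vertex $\varphi$ of $Y_{i,N}$, choose $x$ at which it is the unique minimizing form, and add a large multiple of $z(-w\rho)$. By (9), $x$ now satisfies (2) strictly and $\varphi(x)<0$. Take $\lambda_i=-\varphi(x)$ and the other $\lambda_j$ large.

### 5.3 There are no other facets

Inequalities given by non-vertices are redundant. It remains to exclude non-removable positions, for which we need two lemmas.

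**Lemma 5.** For $x\in\mathbb R^m$ there is $x'\in\mathbb R^{m-1}$ such that
$$[Z_{l,m-1}](x')=[Z_{l,m}](x)\quad(l<m),\qquad \sigma_l^{m-1}(x')\le-x_m\quad(l<m,\ i_l=i_m).$$

*Proof.* Consider only positions carrying $i_m$. Let $k$ be the largest one maximizing $\sigma_k^m(x)$, and decrease $x_k$ continuously. The earlier $\sigma$'s fall twice as fast as $\sigma_k^m$, and the later ones are unchanged. So $k$ is active until $\sigma_k^m$ meets a later one. If $k<m$, continue to that moment and repeat with the new, larger $k$.

After finitely many steps we reach a point $(x',x_m)$ at which position $m$ attains the maximum. There $\sigma_l^{m-1}(x')+2x_m\le x_m$, which is the second assertion.

Now decrease the last coordinate towards $-\infty$, so that $m$ stays active. By Lemma 2, $[Z_{l,m}]$ is constant along the whole path for $l<m$. By (5), it eventually equals $[Z_{l,m-1}](x')$. ∎

**Lemma 6.** If $k$ is not removable, there are $p<k<q\le N$ and a polynomial $R$ such that
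$$D_{i_q}^{q-1}Z_{p,q-1}=R(Z_{p+1,q-1},\dots,Z_{q-1,q-1}).$$
Moreover, setting all variables of $R$ except $z_k$ to zero gives $cz_k^n$ with $c\neq0$ and $n\ge1$.

*Proof.* The positive part $\mathfrak n$ of $\mathfrak g^\vee$ is presented by the Serre relations [Kac, Theorem 9.11]. By Lemma 1, $E_i\mapsto D_i^m$ extends to a Lie algebra homomorphism $X\mapsto D^m(X)$.

Write $X=\chi_j(X)E_j+\pi_j(X)$, where $\pi_j(X)$ lies in the sum $\mathfrak n_j$ of the positive root spaces other than $\mathbb QE_j$. The automorphism
$$T_j=e^{\operatorname{ad}F_j}e^{-\operatorname{ad}E_j}e^{\operatorname{ad}F_j}$$
preserves $\mathfrak n_j$ and acts on roots by $s_j$. For $j=i_m$ put
$$\tau_m(z)=T_j\,e^{z\operatorname{ad}E_j}\,\pi_j ,$$
a map from $\mathfrak n$ to $\mathfrak n[z]$. We claim that
$$\Theta_m^{-1}D^m(X)\Theta_m=\chi_j(X)\frac{\partial}{\partial t_m}+D^{m-1}\big(\tau_m(t_m)X\big).\tag{10}$$

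For the generators this is (6), by the $\mathfrak{sl}_2$ identity
$$T_j\frac{(\operatorname{ad}E_j)^sE_i}{s!}=(-1)^{n_i-s}\frac{(\operatorname{ad}E_j)^{n_i-s}E_i}{(n_i-s)!}\qquad(i\ne j,\ n_i=-a_{ij}).$$
On $\mathfrak n_j$ both sides of (10) are Lie homomorphisms that turn $\operatorname{ad}E_j$ into differentiation in $t_m$. The claim follows, since $\mathfrak n_j$ is the smallest $\operatorname{ad}E_j$-stable subalgebra containing the $E_i$ with $i\ne j$.

By (10), $D^p(X)t_p=\chi_{i_p}(X)$. The algebra homomorphism $\Theta_m$ fixes $t_m=Z_{m,m}$ and sends $Z_{l,m-1}$ to $Z_{l,m}$. So (10) and induction on $m$ give
$$D^m(X)Z_{p,m}=\chi_{i_p}\big(\tau_{p+1}(z_{p+1})\cdots\tau_m(z_m)X\big)\Big|_{z_l=Z_{l,m}}.\tag{11}$$

Delete $i_k$ and choose a minimal non-reduced consecutive subword. It runs from some $p<k$ to some $q>k$. Put
$$u_1=s_{i_{p+1}}\cdots s_{i_{k-1}},\qquad \zeta=s_{i_{k+1}}\cdots s_{i_{q-1}}h_{i_q},\qquad n=-\langle\zeta,\alpha_{i_k}\rangle .$$
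By minimality, $u_1\zeta$ is positive and $s_{i_p}u_1\zeta$ is negative. Hence $u_1\zeta=h_{i_p}$. The original word is reduced, so both
$$u_1h_{i_k}\qquad\text{and}\qquad u_1s_{i_k}\zeta=h_{i_p}+n\,u_1h_{i_k}$$
are positive real coroots different from $h_{i_p}$. This forces $n>0$.

Let $R$ be the polynomial in (11) for $m=q-1$ and $X=E_{i_q}$. Set $z_l=0$ for $l\ne k$. The map $\tau_l(0)$ sends a nonzero root vector to a nonzero vector of the reflected root, provided that root is positive, and to zero otherwise. The word from $p+1$ to $q$ with $i_k$ deleted is reduced. Therefore $\tau_{k+1}(0)\cdots\tau_{q-1}(0)E_{i_q}$ is a nonzero vector $E_\zeta$ of root $\zeta$. For the same reason $\tau_{p+1}(0)\cdots\tau_{k-1}(0)$ maps the $\zeta$-root space onto $\mathbb QE_{i_p}$.

Thus only the component of $\tau_k(z_k)E_\zeta$ of root $\zeta$ contributes. Since $n>0$ we have $\zeta\ne h_{i_k}$, so this component is
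$$z_k^n\,T_{i_k}(\operatorname{ad}E_{i_k})^nE_\zeta/n! .$$
It is nonzero, because $E_\zeta$ has weight $-n$ in an integrable $\mathfrak{sl}_2$-module. ∎

Suppose now that a form of $Z_{k,N}$ defines a facet of $C$, with $k$ not removable. Let $x$ be in the relative interior of that facet. By the non-proportionality in §5.1,
$$H_k(x)=0,\qquad H_l(x)>0\quad(l\neq k).$$
Take $p,q$ from Lemma 6 and apply Lemma 5 for $m=N,N-1,\dots,q$. Before the last step the $q$-th coordinate equals $H_q(x)$, because $Z_{q,q}=t_q$. We obtain $x'\in\mathbb R^{q-1}$ with
$$[Z_{l,q-1}](x')=H_l(x)\quad(l<q),\qquad\sigma_l^{q-1}(x')\le-H_q(x)\quad(l<q,\ i_l=i_q).$$

By (4), the left side of the identity in Lemma 6 has valuation at least $H_p(x)+H_q(x)>0$ at $x'$. The right side is $cZ_{k,q-1}^{\,n}$ plus terms of positive valuation, so it has valuation $0$. This contradiction proves part 1.

The omitted inequalities in (2) are thus consequences of the listed ones, and part 2 follows from §5.2. ∎

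## 6. Proof of Theorem C

Let $\iota$ be adapted. We do not use the condition $i_k\ne i_{k+1}$ here. As in [K2], let $S_k'$ send $\varphi$ to $\varphi-\beta_k$, $\varphi$ or $\varphi+\beta_{k^-}$ according as $\varphi_k$ is positive, zero or negative. Then $S_k\varphi=(S'_k)^{|\varphi_k|}\varphi$.

### 6.1 Forms attached to quiver representations

Choose positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. By pairing half-edges, construct a multigraph with $d_i$ vertices of colour $i$ and no edges within a colour, such that each vertex of colour $i$ has exactly $|a_{ij}|$ edges to colour $j\ne i$.

Form a quiver whose vertices are the pairs $(k,a)$, where $k\ge1$ and $a$ has colour $i_k$. For each edge between $a$ and $b$, draw an arrow $(k,a)\to(l,b)$ whenever $k^-<l<k$. For $l<k$ with $a_{i_ki_l}<0$, adaptedness gives
$$k^-<l\iff k<l^+.\tag{12}$$
So if $k^->0$, the arrows $(k,a)\to(l,b)$ correspond bijectively to the arrows $(l,b)\to(k^-,a)$. The latter are all the arrows into $(k^-,a)$.

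Fix a vertex $(p,a_0)$. Let $V$ be a representation over $\mathbb Q$ of finite total dimension, together with a linear map $V_{p,a_0}\to\mathbb Q$. Let $U_{k,a}$ be the direct sum of the $V_{l,b}$ over the arrows $(k,a)\to(l,b)$, with an extra summand $\mathbb Q$ when $(k,a)=(p,a_0)$. The structure maps give
$$V_{k,a}\xrightarrow{\ \mathrm{out}\ }U_{k,a}\xrightarrow{\ \mathrm{in}\ }V_{k^-,a}.$$
Here $V_{0,a}=0$, and the map "in" vanishes on the extra summand.

Call $V$ *admissible* if, at every vertex, "out" is injective and $\mathrm{in}\circ\mathrm{out}=0$. Put
$$n_k=\sum_a\dim V_{k,a},\qquad\varphi^V=x_p-\sum_kn_k\beta_k .$$
Let $\mathcal D_p$ be the set of forms $\varphi^V$ with $V$ admissible. It contains $x_p$. Counting arrows with (12) gives
$$\varphi_k^V=\sum_a\big(\dim U_{k,a}-\dim V_{k,a}-\dim V_{k^-,a}\big).\tag{13}$$

**Lemma 7.** Let $V$ be admissible.

1. If $V\ne0$, the smallest $k$ with $n_k>0$ is $p$.
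2. If $\varphi_k^V>0$, there is an admissible representation with $n_k$ increased by one and all other $n_l$ unchanged.
3. If $\varphi_k^V<0$, then $k^->0$, and there is an admissible representation with $n_{k^-}$ decreased by one and all other $n_l$ unchanged.

*Proof.* 1. For the smallest such $k$, injectivity of "out" requires the extra summand.

2. By (13), the image of "out" is a proper subspace of the kernel of "in" at some $(k,a)$. Identify $V_{k,a}$ with this image and enlarge it by one dimension inside the kernel. Compose the arrows into $(k,a)$ with the inclusion. The conditions at $(k,a)$ hold by construction. The other conditions persist because all maps are unchanged on the old spaces.

3. At some $(k,a)$ we have $\dim U_{k,a}-\dim V_{k,a}<\dim V_{k^-,a}$. So $k^->0$ and "in" is not surjective. Replace $V_{k^-,a}$ by a hyperplane containing its image. The result is a subrepresentation, hence admissible. ∎

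Consequently $\mathcal D_p$ is stable under all $S_k'$ and $S_k$, and its forms satisfy $\varphi_k\ge0$ whenever $k^-=0$.

### 6.2 Strict positivity

It remains to treat the forms generated from $\xi^{(i)}$. Prepend to $\iota$ one copy of each index, in the order of their first occurrences in $\iota$. The new sequence is adapted. Let $p$ be the new position carrying $i$.

Consider the admissible $V$ for the new sequence with $n_p=1$ and with $n_l=0$ at every other new position. Let $\mathcal D$ be the set of their forms, with the new variables set to zero. The form $x_p-\beta_p$ arises in this way and becomes $\xi^{(i)}$.

Let $k$ be a first occurrence in $\iota$, and suppose $\varphi_k^V<0$. Lemma 7(3) lowers the dimension at a new position, which must be $p$. The resulting representation has $n_p=0$, so it is zero by Lemma 7(1). Hence $\varphi^V=x_p-\beta_p$.

So $\xi^{(i)}$ is the only form in $\mathcal D$ with a negative coefficient at a first occurrence $k$. In that case the operator $S'_k$ of $\iota$ fixes it. In every other case Lemma 7 shows that $S'_k$ keeps the form in $\mathcal D$. This proves strict positivity.

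Strict positivity implies ampleness for every dominant $\lambda$, by [N, Lemma 4.3] and the paragraph following its proof. This proves part 1.

### 6.3 Kanakubo's conjecture

The crystal $\mathcal M_p$ is generated from $x_p$ by the monomial lowering operators. We need only three immediate properties of the monomial crystal operators [K2, Lemma 3.2].

* When defined, $\tilde f_j$ sends $\varphi$ to $\varphi-\beta_k$ for some $k$ with $i_k=j$ and $\varphi_k>0$.
* When defined, $\tilde e_j$ sends $\varphi$ to $\varphi+\beta_{k^-}$ for some $k$ with $i_k=j$ and $\varphi_k<0$. For $\varphi\in\mathcal D_p$ such a $k$ has $k^->0$.
* If the last nonzero coefficient at a position carrying $j$ is negative, then $\tilde e_j\varphi$ is defined.

By Lemma 7, $\mathcal M_p\subset\mathcal D_p$.

Conversely, let $V\ne0$ be admissible. Choose $k$ with $n_k>0$ and $k^+$ maximal. Then $k\ge p$, and the last nonzero coefficient of $\varphi^V$ is $-n_k$, at position $k^+$. So some $\tilde e_j$ applies. By Lemma 7(3), the result is the form of an admissible representation of smaller dimension. Induction on the dimension gives $\varphi^V\in\mathcal M_p$. Thus $\mathcal M_p=\mathcal D_p$.

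The forms of $\mathcal D_p$ vanish at the origin. Suppose they are all nonnegative at $x\in\mathcal B$, and let $x+\mathbf e_k$ be the image of $x$ under a lowering operator of $B(\infty)$. Let $\varphi\in\mathcal D_p$. If $\varphi_k\ge0$, then $\varphi(x+\mathbf e_k)\ge0$. If $\varphi_k<0$, then $k^->0$ and $\beta_{k^-}(x)=\sigma_{k^-}(x)-\sigma_k(x)\le-1$. As in [NZ], this gives
$$\varphi(x+\mathbf e_k)=\varphi(x)+\varphi_k\ge(S_k\varphi)(x)\ge0 .$$
So all forms in $\bigcup_p\mathcal M_p$ are nonnegative on $\mathcal B$.

This union contains every form generated from the $x_p$ by the $S_k$. The main theorem of [NZ] says that those forms cut out $\mathcal B$, provided their coefficients at first occurrences are nonnegative. We proved this in §6.1, so part 2 follows. ∎
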